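\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newcommand{\G}{{\cal G}}
\newcommand{\R}{{\cal R}}
\newcommand{\Pa}{{\cal P}}
\newcommand{\Cas}{{\cal C}}
\newcommand{\Mb}{\overline{M}}

\begin{document}

\begin{center}
{\Large\bf Critical Orders and Twisted Subalgebras of the\\[2mm]
$N$-Extended Superconformal Mechanics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a local action which is invariant under the Poincar\'e supersymmetry, the dilatations and the $R$-symmetry of a simple one-dimensional superconformal algebra is automatically superconformal, provided that its order in time derivatives is below a critical value. We determine this value exactly for all such algebras. It is $N/2$ for $osp(N|2)$ ($N\geq2$), $D(2,1;\alpha)$, $G(3)$ and $F(4)$, it is $n/2$ for $sl(n|2)$ and it is $n+1$ for $osp(4|2n)$. The number of off-shell supermultiplets and their interactions are arbitrary. Scale invariance thus implies superconformal invariance for the sigma-models of $G(3)$ and of three of the four $N=8$ algebras, and a single nilpotent Poincar\'e supercharge is the only fermionic invariance that has to be checked. The $N=4$ sigma-models sit at the critical order. For them the implication holds if all supermultiplets have the same chirality, and it can fail if mirror supermultiplets are coupled. For every $N\geq3$ we also give a twisted subalgebra, with two bosonic and at most two nilpotent fermionic generators, which determines the time-independent superconformal actions of any order.
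\end{abstract}

\section{Introduction.}

Superconformal mechanical models describe particles with Calogero interactions and particles moving near black hole horizons; see \cite{fil} for a review. They are usually built in two steps. One first writes an action with global worldline supersymmetry, and one then imposes the conformal boost $K$ as a constraint. Dimensional analysis does not in general replace the second step. Scale invariance of a sigma-model requires a homothety of the target, while conformal invariance also requires the one-form dual to the homothety to be closed \cite{ms,pap}.

Baulieu and Toppan \cite{bt} found that much less is needed for $N=2$ models of $(1,2,1)$ supermultiplets with a flat kinetic term and a prepotential. Two nilpotent supercharges, the ghost number and the standard dimension of the Lagrangian fix the superconformal action.\footnote{The invariance verified in \cite{bt} is that under the anticommuting pair $Q,Q_C$. The central element of the twisted algebra of \cite{bt} rescales all fields, so it does not annihilate a quadratic action. It plays no role here.} Their twisted algebra contains only a Borel subalgebra of the conformal $sl(2)$, and the missing generators arise as accidental symmetries. They proposed the $N=4$ case as the next problem.

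The $D$-module representations of the $N=4,7,8$ superconformal algebras were subsequently constructed in \cite{kt,kht}, and twisted versions, including that of $D(2,1;\alpha)$, in \cite{bht}. In these papers, as in the superfield constructions \cite{bikl,di}, the conformal invariance is established model by model. To our knowledge no general criterion for it to be accidental is available.

We give here such a criterion, for all simple superconformal algebras and for arbitrary local actions. Each algebra has a critical order, listed in Section {\bf 2}. Below that order, a supersymmetric, $R$-symmetric and dimensionless action is superconformal. At that order there is a counterexample. In the families with unbounded $N$ the critical order grows linearly with $N$.

The reason is the following. If the action is not superconformal, its variations under the conformal supercharges fill a supermultiplet of new local actions. Each variation lowers the order by $\frac12$, and a time-independent action cannot have negative order. On the other hand the Casimir operator prevents the supermultiplet from ending too early. The critical order is half the height of the shortest supermultiplet that can occur.

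Two further results are obtained. We show that the $N=4$ sigma-models, which have exactly the critical order, obey the same rule when their supermultiplets have a common chirality, and we give a counterexample with two opposite chiralities. We then reduce the hypotheses to twisted subalgebras with one or two nilpotent supercharges. This extends the count of two fermionic and two bosonic generators of \cite{bt} to all $N\geq3$, with no restriction on the form of the Lagrangian.

Some of the tools are known. Top components of superconformal multiplets were used in \cite{cdi} to classify supersymmetric deformations, and they were tabulated for the unitary multiplets of the algebras considered here in \cite{ll}. Our Casimir identity for top components is an instance of the principle of Casselman and Osborne \cite{co}, and one step of Section {\bf 3} is the standard method of odd reflections \cite{cw}. It is folklore that an $R$-symmetry and one supersymmetry imply the other supersymmetries. The reduction of the $R$-symmetry to a small solvable subalgebra is due to Bien and Borel \cite{bb}.

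In Section {\bf 2} we fix the framework and state the results. Section {\bf 3} treats the actions below the critical order, and Section {\bf 4} constructs the counterexamples. Section {\bf 5} is devoted to the $N=4$ sigma-models and Section {\bf 6} to the twisted subalgebras. Open questions are collected in the Conclusions, and two computations in the Appendices.

\section{The superconformal algebras and their actions.}

\subsection{Presentation of the algebras.}

We work over the complex numbers. A simple one-dimensional superconformal algebra $\G$ has even part $sl(2)\oplus\R$, where $\R$ is the $R$-symmetry \cite{kac,fss}. The Poincar\'e supercharges $Q_a$ and the conformal supercharges $S_a$ transform in the same $N$-dimensional orthogonal representation $V$ of $\R$. In an orthonormal basis,
\begin{equation}\label{alg}
\begin{array}{lll}
{[D,H]}=-H,&[D,K]=K,&[H,K]=2D,\\
{[D,Q_a]}=-\frac12Q_a,&[D,S_a]=\frac12S_a,&[H,S_a]=Q_a,\quad [K,Q_a]=-S_a,\\
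\{Q_a,Q_b\}=2\delta_{ab}H,\quad&\{S_a,S_b\}=2\delta_{ab}K,\quad&\{Q_a,S_b\}=2\delta_{ab}D+R_{ab}.
\end{array}
\end{equation}
The generators $R_{ab}=-R_{ba}$ span $\R$ and act on $Q_c$, and likewise on $S_c$, by
\begin{equation}\label{fourform}
[R_{ab},Q_c]=\delta_{bc}Q_a-\delta_{ac}Q_b+\sum_dC_{abcd}Q_d .
\end{equation}
The Jacobi identities make $C$ totally antisymmetric and $\R$-invariant. It vanishes only for $osp(N|2)$. For $D(2,1;\alpha)$, with $\alpha\neq0,-1$, one has $C_{abcd}=\kappa\,\epsilon_{abcd}$ with $\kappa=1+2\alpha\neq\pm1$; the value $\alpha=-\frac12$ gives $osp(4|2)$.

The complete list follows. Its last column defines an integer $\ell=\ell(\G)$, and we call $\ell/2$ the critical order.
\begin{equation}\label{table}
\begin{array}{|l|c|c|c|}\hline
\G&\R&N&\ell\\ \hline
osp(N|2)&so(N)&N&\max(N,2)\\
psl(2|2)&sl(2)&4&2\\
sl(n|2),\ n\geq3&gl(n)&2n&n\\
osp(4|2n),\ n\geq2&sl(2)\oplus sp(2n)&4n&2n+2\\
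D(2,1;\alpha)&sl(2)\oplus sl(2)&4&4\\
G(3)&G_2&7&7\\
F(4)&so(7)&8&8\\ \hline
\end{array}
\end{equation}
The representation $V$ is irreducible except for $osp(2|2)=sl(2|1)$, $psl(2|2)$ and $sl(n|2)$, where it is the sum of two isotropic irreducible subspaces $V^\pm$.

Each $\G$ has a non-degenerate invariant form. We normalize the associated Casimir operator on the conformal $sl(2)$. Its odd part is then the same as in the $osp(1|2)$ subalgebra spanned by each pair $Q_a,S_a$, so that
\begin{eqnarray}\label{cas}
\Omega&=&D^2-D-KH+\tfrac14\sum_a(Q_aS_a-S_aQ_a)-\Cas\nonumber\\
&=&D^2+\left(\tfrac N2-1\right)D-KH-\tfrac12\sum_aS_aQ_a-\Cas .
\end{eqnarray}
Here $\Cas$ is a quadratic Casimir operator of $\R$, which is a non-zero multiple of the standard one on each simple factor. Comparing the values of $\Omega$ on an $\R$-singlet $v$ with $Q_av=0$ and on $S_av$ gives
\begin{equation}\label{casV}
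\Cas|_V=\tfrac14(N-1).
\end{equation}

\subsection{Fields and actions.}

We consider finitely many bosonic and fermionic fields $\phi^\mu(t)$. Each has an {\it order} $o_\mu\in\{0,\frac12,1,\ldots\}$. A time derivative adds $1$ to the order, and an explicit factor $t$ has order $-1$. The order is distinct from the scaling dimension. In a $(k,N,N-k)$ supermultiplet the propagating bosons, the fermions and the auxiliary fields have orders $0$, $\frac12$ and $1$, whatever their scaling dimensions are.

A Lagrangian is a complex function which is smooth in the bosons of order zero, on a connected open set $U$, and polynomial in $t$, in the other fields and in all time derivatives. Its order is the largest order of its monomials. A sigma-model, with its fermionic and auxiliary terms, has order $2$. Prepotential and Wess--Zumino terms have order $1$. Two Lagrangians define the same action $I=\int dt\,L$ if they have the same Euler--Lagrange expressions. When $U$ is a ball, this means that they differ by a total derivative \cite{bbh}.

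We assume that $\G$ acts off-shell on the fields, by derivations which commute with $d/dt$ and do not act on $t$, with $H\phi^\mu=\dot\phi^\mu$. A generator $X$ with $[D,X]=\delta X$ must turn a Lagrangian of order at most $p$ into one of order at most $p-\delta$. These conditions hold for the homogeneous and inhomogeneous $D$-module representations of \cite{kt,kht}. Non-linear transformations are also allowed. Invariance always refers to the given transformations.

We call an action {\it autonomous} if $HI=0$. Since $HL=dL/dt-\partial_tL$, this says that its Euler--Lagrange expressions do not contain $t$. If $L$ has order at most $p$, these expressions have order at most $p-o_\mu$. A non-zero expression without $t$ has non-negative order. Therefore
\begin{equation}\label{pos}
\mbox{an autonomous action of negative order vanishes.}
\end{equation}

\subsection{The determining subalgebras.}

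Let $\Pa$ be the subalgebra spanned by $H$, the $Q_a$, $D$ and $\R$. It contains neither $K$ nor any conformal supercharge. Our main result is the following.

\medskip\noindent
{\bf Theorem A.} {\it Let $\G$ be any algebra in the list (\ref{table}).\\
i) Every $\Pa$-invariant action of order less than $\ell/2$ is $\G$-invariant.\\
ii) There are a set of fields and a $\Pa$-invariant action of order $\ell/2$ which is not $\G$-invariant.}
\medskip

Part {\it i)} covers the sigma-models whenever $\ell\geq5$. In particular it applies to any number of interacting supermultiplets of $G(3)$, $osp(8|2)$, $F(4)$ or $osp(4|4)$. These include the $(1,7,7,1)$ supermultiplet and the $(k,8,8-k)$ supermultiplets with $k=0,1,3,5,7,8$ of \cite{kht}. For the first three algebras it also covers the actions of order $3$.

For $N=4$ we set $\Gamma=Q_1Q_2Q_3Q_4$. A field $X$ has {\it chirality} $\eta=\pm1$ if $\Gamma X=\eta\ddot X$. The propagating bosons of a homogeneous $(k,4,4-k)$ supermultiplet share one chirality, and those of its mirror have the opposite one.

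\medskip\noindent
{\bf Theorem B.} {\it Let $\G=D(2,1;\alpha)$ act by transformations which are homogeneous in the order. If all fields of order zero have the same chirality, every $\Pa$-invariant action of order at most $2$ is $\G$-invariant. For every $\alpha\neq0,-1$ the conclusion fails for a $(1,4,3)$ supermultiplet coupled to a mirror one.}
\medskip

For $u\in V$ we write $Q_u=\sum_a u^aQ_a$ and $S_u=\sum_a u^aS_a$. These supercharges are nilpotent when $u$ is a null vector. Following \cite{bt}, we call a subalgebra {\it twisted} if its fermionic generators are nilpotent.

\medskip\noindent
{\bf Theorem C.} {\it Let $N\geq3$. Assume that $\R$ integrates to a linear action of a compact connected group on the fields, which preserves their orders and the set $U$.\\
i) An action of order less than $\ell/2$ is $\G$-invariant if it is invariant under $D$, a Borel subalgebra of $\R$ and one nilpotent Poincar\'e supercharge, of highest weight, in each irreducible component of $V$. For $osp(N|2)$ with $N\geq5$, $G(3)$ and $F(4)$, a twisted subalgebra with one fermionic and four bosonic generators suffices.\\
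ii) There is a twisted subalgebra, spanned by a ghost number $N_{gh}\in\R$, one more generator $Z\in\R$ and at most two anticommuting conformal supercharges, such that every autonomous action invariant under it is $\G$-invariant, whatever its order. One supercharge suffices for $osp(N|2)$ with $N$ odd, $G(3)$, $F(4)$ and $D(2,1;\alpha)$ with $\alpha\neq-\frac12$.}

\section{Invariant actions below the critical order.}

\subsection{The supermultiplet of an action.}

Let $M$ be a $\G$-module generated by a vector $v$ which is annihilated by $\Pa$. The case of interest is $v=I$. If all $S_av$ vanish, then $Kv=S_1^2v=0$ and $v$ is invariant. {\it We assume from now on that some $S_av$ is non-zero.}

The module is spanned by the states $K^rS_{a_1}\cdots S_{a_j}v$ with $a_1<\cdots<a_j$. Those of level $k=2r+j$ span a finite-dimensional, completely reducible $\R$-module $M_k$, on which $D=k/2$. The Casimir $\Omega$ vanishes on $v$, hence on $M$. Since $Q_aS_bv=\{Q_a,S_b\}v=0$, the sum $M_+=\bigoplus_{k\geq1}M_k$ is a submodule.

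On $M_k$ we have $HK=KH+k$. The non-zero eigenvalues of $KH$ on $M_k$ are eigenvalues of $HK$ on $M_{k-2}$. By induction all eigenvalues of $HK$ on $M_k$ are at least $k$. Let $A_k$ be the kernel of $H$ in $M_k$. It follows that, for $k\geq1$,
\begin{equation}\label{split}
K\mbox{ is injective on }M_k,\qquad HM_{k+2}=M_k,\qquad M_{k+2}=A_{k+2}\oplus KM_k .
\end{equation}

The $S_a$ anticommute on $\Mb=M/KM$. Thus $\Mb$ is a graded quotient of the exterior algebra $\Lambda V$, compatibly with the action of $\R$. We call its top level $h$ the {\it height} of $M$. By (\ref{split}), $A_k\simeq\Mb_k$ for $k\geq3$. Moreover $HKv=0$, and $Kv\neq0$ because $Q_aKv=S_av$. Hence the largest $k$ with $A_k\neq0$ is
\begin{equation}\label{ellM}
\ell(M)=\max(h,2).
\end{equation}

If $v=I$ has order $p$, the elements of $A_k$ are autonomous actions of order at most $p-k/2$. By (\ref{pos}), $p\geq\ell(M)/2$. Theorem A{\it i)} therefore follows from the algebraic inequality
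\begin{equation}\label{goal}
\ell(M)\geq\ell(\G),
\end{equation}
which we now prove. It is already established when $\ell(\G)=2$.

\subsection{The Casimir identity for the top components.}

Let $w\in M_k$, with $k\geq1$, be such that $S_aw\in KM$ for all $a$. This holds in particular for every $w\in M_h$. We claim that
\begin{equation}\label{top}
\Cas\,w\equiv-\tfrac14(k-2)(N-k)\,w\pmod{KM}.
\end{equation}
Indeed, write $S_aw=Ky_a$ with $y_a\in M_{k-1}$. For each $a$ we have $Kw=S_a^2w=KS_ay_a$, so that $S_ay_a=w$ by (\ref{split}). Since $Q_aK=KQ_a+S_a$, we get $Q_aS_aw\equiv w$ and therefore $S_aQ_aw\equiv(k-1)w$, with no sum over $a$. Inserting this in (\ref{cas}) gives
\[
0=\Omega w\equiv\Big[\tfrac14k^2+\tfrac14(N-2)k-\tfrac12N(k-1)-\Cas\Big]w ,
\]
which is (\ref{top}).

\subsection{The heights.}

\subsubsection{The algebras $osp(N|2)$ with $N\geq3$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$.}

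Here $V$ is irreducible and orthogonal, so $\Lambda^2V$ contains no singlet. Suppose that $h=1$. The states $S_aS_bv$ with $a\neq b$ then lie on the invariant line spanned by $Kv$, and they must vanish. But for $a\neq b$, with no sum,
\[
Q_aS_aS_bv=2DS_bv-S_aR_{ab}v=S_bv ,
\]
contrary to our assumption. Hence $h\geq2$.

If $\R$ is simple, (\ref{casV}) shows that $\Cas$ is positive on every non-trivial irreducible representation. The coefficient in (\ref{top}) is negative for $2<k<N$. It is zero for $k=2$, which would require a singlet in $\Lambda^2V$. Only $h=N$ remains.

For $D(2,1;\alpha)$, which includes $osp(4|2)$, the operator $\Cas$ is invertible on $\Lambda^2V=({\bf3},{\bf1})\oplus({\bf1},{\bf3})$. This excludes $h=2$. On $\Lambda^3V\simeq V$ it equals $\frac34$, while (\ref{top}) requires $-\frac14$. Thus $h=4$.

\subsubsection{The algebras $sl(n|2)$ and $osp(4|2n)$.}\label{strings}

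In both cases a generator $Y\in\R$ has eigenvalues $\pm1$ on $V=V^+\oplus V^-$. It is the $u(1)$ charge for $sl(n|2)$ and the Cartan generator of the $R$-symmetry $sl(2)$ for $osp(4|2n)$. We use the standard weights, with $(\varepsilon_a,\varepsilon_b)=\delta_{ab}$, $(\delta_i,\delta_j)=-\delta_{ij}$ and $(\varepsilon_a,\delta_i)=0$. The conformal supercharges in $V^+$ have the roots $\varepsilon_1-\delta_i$ for $sl(n|2)$ and $\varepsilon_1\pm\delta_i$ for $osp(4|2n)$. The scalar product of two distinct roots of this set is $1$ or $2$.

The vectors $u$ with $S_uv=0$ form a proper $\R$-submodule of $V$. After exchanging $V^+$ and $V^-$ if necessary, $S_uv\neq0$ for all non-zero $u\in V^+$. Order the above roots as $\beta_1,\ldots,\beta_{N/2}$ by decreasing values of a generic linear form $\varphi$, and set
\[
w_k=S_{\beta_k}\cdots S_{\beta_1}v .
\]
A state of level $j$ with $Y=j$ is a combination of products of $j$ distinct $S_{\beta_i}$, so its $\varphi$-weight is at most $\varphi(\beta_1+\cdots+\beta_j)$. For $k\geq2$ the state $Q_{-\beta_k}w_{k-1}$ has level and charge $k-2$, and its weight exceeds this bound by $\varphi(\beta_{k-1}-\beta_k)>0$. It therefore vanishes, and
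\[
Q_{-\beta_k}w_k=\{Q_{-\beta_k},S_{\beta_k}\}w_{k-1}=c_k\,(\beta_1+\cdots+\beta_{k-1},\beta_k)\,w_{k-1},
\]
with a normalization constant $c_k\neq0$. The scalar product is positive and $w_1\neq0$, so all the $w_k$ are non-zero. Their charge prevents them from lying in $KM$. Thus $h\geq N/2$, which is (\ref{goal}) for $sl(n|2)$.

For $osp(4|2n)$ two more levels are needed. The conformal $sl(2)$ and the $R$-symmetry $sl(2)$ are the two factors of $so(4)$, and they enter $\Omega$ with the same normalization. On a state of $R$-spin $j$ we thus have
\begin{equation}\label{cassp}
\Cas=\Cas_{sp}-j(j+1).
\end{equation}
By (\ref{casV}), the $sp(2n)$ Casimir $\Cas_{sp}$ equals $n+\frac12$ on the fundamental representation. In particular it is non-negative on all finite-dimensional representations.

The state $w_{2n}$ is an $sp(2n)$ singlet of spin $n$. It has $\Cas=-n(n+1)$, while (\ref{top}) would require $-n(n-1)$. Since $V^+$ annihilates $w_{2n}$, some state $w'=S_uw_{2n}$ with $u\in V^-$ is non-zero in $\Mb$. It has spin $n-\frac12$ and belongs to the fundamental representation of $sp(2n)$, so that $\Cas w'=(-n^2+n+\frac34)w'$. At level $2n+1$ the identity (\ref{top}) would require $-n^2+n-\frac14$. Hence $w'$ is not a top component either, and $h\geq2n+2$.

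This proves (\ref{goal}) and Theorem A{\it i)}.

\section{Actions at the critical order.}

\subsection{The shortest supermultiplets.}\label{short}

For each algebra there is a module with $\ell(M)=\ell(\G)$.

For $osp(N|2)$, $D(2,1;\alpha)$, $G(3)$ and $F(4)$ we take the module induced from the trivial representation of $\Pa$. It has $\Mb=\Lambda V$ and $h=N$.

For $sl(n|2)$ and $psl(2|2)$, the span of $\Pa$ and of the $S_u$ with $u\in V^-$ is a subalgebra, because $V^-$ is isotropic and $\R$-invariant. The module induced from its trivial representation has $\Mb=\Lambda V^+$ and $h=N/2$. We call it the chiral module. It also exists for $sl(2|1)$.

For $osp(4|2n)$ a module of height $2n+2$ is given in Appendix {\bf A}.

\subsection{The $D$-module representation and the action.}

We now turn any such $M$ into a set of fields. Let $A=\bigoplus_{k=1}^{\ell}A_k$, with $\ell=\ell(M)$. By (\ref{split}), $H$ maps $M_+$ onto itself, with kernel $A$. We can therefore identify $M_+$ with the polynomials $A[t]$ in such a way that $H$ acts as $-\partial_t$ and that $t$ raises the level by $2$.

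Any linear operator on $A[t]$ is a series $\sum_ja_j(t)\partial_t^j$ with polynomial matrix coefficients. For $X\in\G$ the identity $({\rm ad}H)^3X=0$ shows that the $a_j$ have degree at most $2$. If $X$ shifts the level by a fixed amount, the series is finite, because $A$ has finitely many levels. Thus $\G$ acts on $A[t]$ by differential operators $\hat X$, and these act on arbitrary $A$-valued fields $\Psi(t)$.

The action of $\G$ on the affine space $v+M_+$ reads
\begin{equation}\label{inh}
\Psi\ \mapsto\ \hat X\Psi+Xv .
\end{equation}
The inhomogeneous term vanishes for $X\in\Pa$. For $X=S_a$ or $K$ it is a constant element of $A$. The components of $\Psi$, being coordinates on this affine space, carry a representation of $\G$ by derivations, with $H=d/dt$.

We add fields $\Lambda(t)$ with values in the dual of $A$. They transform linearly, by minus the formal adjoints of the $\hat X$. The action
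\begin{equation}\label{counter}
I=\int dt\,\langle\Lambda,\Psi\rangle
\end{equation}
is then invariant under the homogeneous part of (\ref{inh}), so that
\[
XI=\pm\int dt\,\langle\Lambda,Xv\rangle .
\]
Therefore $XI=0$ if and only if $Xv=0$. In particular $I$ is invariant under $\Pa$ and not under $\G$.

It remains to assign the orders. We give order $k/2$ to the components of $\Psi$ in $A_k$ and order $(\ell-k)/2$ to the dual components of $\Lambda$. A term $t^i\partial_t^j$ of $\hat X$ which maps $A_{k'}$ to $A_k$ satisfies $k+2i-2j=k'+2\delta$, where $[D,X]=\delta X$. Hence $X$ lowers the order of $\Psi$ by $\delta$, and the same holds for the adjoint action on $\Lambda$. All orders are non-negative and (\ref{counter}) has order $\ell/2$. This proves Theorem A{\it ii)}.

\section{Curved target-space: the $N=4$ sigma-models.}

In this Section $\G=D(2,1;\alpha)$ and the transformations are homogeneous in the order.

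\subsection{The transformations at $t=0$.}

Setting $t=0$ in the transformations gives a representation $X\mapsto X_0$ of $\G$ on the Lagrangians without explicit $t$. Since $d/dt=\partial_t+H$ commutes with $X$, we have $[\partial_t,X]=[X,H]$. Thus $H$, $Q_a$ and $\R$ do not contain $t$, while $D=D_0-tH$ and $K=K_0-2tD_0+t^2H$. For such a Lagrangian,
\begin{equation}\label{DK}
D\!\int\! dt\,L=\int\! dt\,(D_0+1)L,\qquad K\!\int\! dt\,L=\int\! dt\,\big(K_0L-2t(D_0+1)L\big).
\end{equation}

Let $f$ be an $\R$-invariant function of the fields of order zero. It is annihilated by $K_0$ and by the $S_a$ at $t=0$, which lower the order. We claim that
\begin{equation}\label{KGamma}
K_0\Gamma f=-2\kappa Hf,\qquad K_0H^2f=H(2-4D_0)f .
\end{equation}
The second identity follows from $[K,H]=-2D$. For the first one, with all generators taken at $t=0$,
\[
K_0\Gamma f=-(S_1Q_2Q_3Q_4+Q_1S_2Q_3Q_4+Q_1Q_2S_3Q_4+Q_1Q_2Q_3S_4)f .
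\]
The last two terms vanish. By (\ref{fourform}) we have $S_2Q_3Q_4f=R_{32}Q_4f=\kappa Q_1f$, $S_1Q_3Q_4f=R_{31}Q_4f=-\kappa Q_2f$ and $R_{21}Q_3Q_4f=0$. Each of the first two terms in the bracket therefore contributes $\kappa Hf$.

\subsection{Supermultiplets of the same chirality.}

Let $I$ be $\Pa$-invariant, of order at most $2$, and not $\G$-invariant. Invariance is a local property on the target, so we may replace $U$ by a ball on which it fails.

By Section {\bf 3} the module generated by $I$ has height $4$. It contains a non-zero $w\in A_4\simeq\Lambda^4V$, which is an $\R$-singlet. This is an autonomous action of order zero, so $w=\int dt\,f$ for a non-constant function $f$ of the fields of order zero.

The generators of $\R$ map $f$ to constants. Since $\R=[\R,\R]$, they annihilate it. From $Dw=2w$ and (\ref{DK}), $D_0f-f$ is a constant, and by shifting $f$ we can assume that $D_0f=f$. Finally $\Gamma w$ belongs both to $M_0$ and to the submodule $M_+$, so it vanishes. Hence $\Gamma f$ is a total derivative.

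Suppose now that all fields of order zero have chirality $\eta$, and set
\[
L'=\Gamma f-\eta H^2f .
\]
This is a total derivative, homogeneous of order $2$. Thus $L'=HG$, with $G$ of order $1$ and without explicit $t$.

Let ${\cal J}$ be the ideal generated by the fields and derivatives of positive order. By the Leibniz rule, $\Gamma f$ and $\eta H^2f$ both equal $\eta\sum_i\ddot X^i\partial_if$ modulo ${\cal J}^2$, so that $L'\in{\cal J}^2$. A term of $G$ which is linear in a variable of order $1$ would produce in $HG$ a term linear in its derivative, and no other term could cancel it. Therefore $G$ is bilinear in the fields of order $\frac12$, with coefficients of order zero. Since $K_0$ annihilates all variables of order less than $1$, we get $K_0G=0$.

Moreover $D_0L'=-L'$ implies $HD_0G=0$. Then $D_0G$ is a constant of order $1$, that is zero. It follows that
\[
K_0L'=HK_0G-2D_0G=0 .
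\]
On the other hand (\ref{KGamma}) gives $K_0L'=-2(\kappa-\eta)Hf$. Since $\kappa\neq\pm1$, the function $f$ is constant, a contradiction. This proves the first part of Theorem B.

\subsection{Coupling to a mirror supermultiplet.}

The $(1,4,3)$ supermultiplet carries a $D$-module representation of one of the algebras $D(2,1;\alpha)$ for each scaling dimension $\lambda\neq0,-1$ \cite{kt}. Its propagating boson $X$ is an $\R$-singlet with $D_0X=-\lambda X$. Applying (\ref{KGamma}) to $\Gamma X=\eta H^2X$ gives $\kappa=-\eta(1+2\lambda)$. Changing the signs of $Q_4$ and $S_4$ reverses both $\eta$ and $\kappa$.

For a given $\alpha$ there are therefore two such supermultiplets. The boson $x$ of the first has $\eta=-1$ and $D_0x=-\alpha x$. The boson $y$ of the second has $\eta=1$ and $D_0y=(1+\alpha)y$. We show in Appendix {\bf B} that
\begin{equation}\label{xy}
\Gamma(xy)=HG,\qquad G=x\dot y-\dot xy+\sum_a(Q_ax)(Q_ay).
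\end{equation}
On the quadrant $x,y>0$ consider
\begin{equation}\label{logF}
I=\int dt\,\Gamma F,\qquad F=xy\,(a\ln x-b\ln y).
\end{equation}
This action is manifestly supersymmetric and $\R$-invariant. Its kinetic term is
\[
F_{xx}\dot x^2-F_{yy}\dot y^2=a\,\frac yx\,\dot x^2+b\,\frac xy\,\dot y^2 ,
\]
which is positive for $a,b>0$. We have $D_0F=F+c\,xy$ with $c=-a\alpha-b(1+\alpha)$, and therefore $(D_0+1)\Gamma F=\Gamma(D_0-1)F=c\,HG$. The formulas (\ref{DK}) and (\ref{KGamma}) give
\[
DI=0,\qquad KI=2c\int dt\,G .
\]
The last integral is a non-zero action, and for every $\alpha$ one can choose $a,b>0$ with $c\neq0$. This completes the proof of Theorem B.

For the prepotential (\ref{logF}) alone, one could restore the invariance by changing the scaling dimensions so that $c=0$. The example is however part of a larger family. One can add to $F$ the term $xy\,\Phi(x^{1+\alpha}y^\alpha)$, with $\Phi$ arbitrary, without changing $DI$ or $KI$.

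\section{The twisted subalgebras.}

We now make the assumption of Theorem C on the $R$-symmetry. Averaging a Lagrangian against the characters of the compact group defines the isotypic components of an action. Each of them generates a finite-dimensional module, and the projections commute with $\R$. By the Peter--Weyl theorem, applied to the Euler--Lagrange expressions, an action vanishes if all its components do.

Consequently, if invariance under a subalgebra of $\R$ implies invariance under a larger one in all finite-dimensional representations of the group, it does so for the actions. This applies to a Borel subalgebra of any $sl(2)\subset\R$, or of $\R$ itself, because a highest weight vector of weight zero is invariant.

\subsection{Nilpotent Poincar\'e supercharges.}

Under the hypotheses of Theorem C{\it i)} the action is $\R$-invariant. The vectors $u$ with $Q_uI=0$ then form a submodule of $V$ which contains the given highest weight vectors, so it is the whole of $V$. Hence $I$ is $\Pa$-invariant and Theorem A applies. The highest weight vectors are null, because their weights are non-zero.

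A simple complex algebraic group of rank at least $2$ contains a connected solvable subgroup of dimension three whose fixed vectors, in any finite-dimensional rational representation, are fixed by the whole group \cite{bb} (see also \cite{tt}). For $osp(N|2)$ with $N\geq5$, $G(3)$ and $F(4)$, we can replace the Borel subalgebra of $\R$ by the Lie algebra of this subgroup, taken inside it. Together with $D$ and the highest weight supercharge, it spans a subalgebra with one fermionic and four bosonic generators. This proves Theorem C{\it i)}.

\subsection{Nilpotent conformal supercharges.}

For every $N\geq3$ there is an $sl(2)\subset\R$ under which $V$ has at most two irreducible components $W_i$, none of them trivial:
\[
\begin{array}{|l|l|c|}\hline
\G&sl(2)\subset\R&\dim W_i\\ \hline
osp(N|2),\ N\mbox{ odd};\ \ G(3)&\mbox{principal}&N\\
osp(N|2),\ N\geq6\mbox{ even}&\mbox{principal in }so(N-3)\oplus so(3)&N-3,\ 3\\
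D(2,1;\alpha);\ \ psl(2|2)&\mbox{one simple factor}&2,\ 2\\
sl(n|2)&\mbox{principal in }sl(n)&n,\ n\\
osp(4|2n)&\mbox{principal in }sp(2n)&2n,\ 2n\\
F(4)&\mbox{principal in }so(5)\subset so(7)&4,\ 4\\ \hline
\end{array}
\]
Let $N_{gh}$ and $Z$ be its Cartan and raising generators, and let $u_i$ be the highest weight vector of $W_i$. The $u_i$ have positive ghost number, so they are null and mutually orthogonal. The generators $N_{gh}$, $Z$ and $S_{u_i}$ thus close a twisted subalgebra, whose only non-vanishing brackets are
\begin{equation}\label{min}
[N_{gh},Z]=2Z,\qquad[N_{gh},S_{u_i}]=(\dim W_i-1)\,S_{u_i}.
\end{equation}
An action invariant under (\ref{min}) is invariant under the whole $sl(2)$, hence under all the $S_a$. If it is autonomous, it is also invariant under $Q_a=[H,S_a]$. The supercharges generate $\G$.

The first line of the table needs only one supercharge. For $F(4)$ and $D(2,1;\alpha)$ we can also use the principal $sl(2)$ of $\R$. Then $V=W\oplus{\bf1}$, with $W$ irreducible of dimension $7$ or $3$. Choose the orthonormal basis so that its last vector spans the singlet. Invariance under $N_{gh}$, $Z$, $H$ and the highest weight conformal supercharge of $W$ gives, as before, invariance under $Q_a$ and $S_a$ for $a<N$, and hence under $R_{ab}$ for $a,b<N$.

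If $\alpha\neq-\frac12$, and also for $F(4)$, the four-form $C$ is non-zero. Its kernel is a proper $\R$-submodule of the irreducible $V$, so it is zero and some $C_{abcN}$ does not vanish. The commutator $[R_{ab},S_c]$ then produces $S_N$, and $[H,S_N]=Q_N$. This proves Theorem C{\it ii)}.

For $N=2$ the situation is different. Applied to the chiral module of $sl(2|1)$, the construction of Section {\bf 4} gives an action of order $1$ which is invariant under $\Pa$ and under one of the two nilpotent conformal supercharges, but not under the other. It is dimensionless, it has ghost number zero and it is annihilated by three nilpotent supercharges. The restriction to a special class of models in \cite{bt} therefore cannot simply be dropped at $N=2$, whereas no such restriction is needed for $N\geq3$.

\section{Conclusions and outlook.}

We have shown that the accidental conformal invariance observed in \cite{bt} belongs to a general pattern. For each simple superconformal algebra, the Poincar\'e supersymmetry, the $R$-symmetry and the dilatations imply the remaining invariances below a critical order, and we have determined this order exactly. For $D(2,1;\alpha)$ we have also treated the sigma-models, where the outcome depends on the chiralities. In twisted form, the fermionic conditions reduce to one or two nilpotent supercharges for every $N\geq3$.

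These results are classical, and they assume that the algebra acts off-shell. They do not assert that non-degenerate sigma-models exist for every algebra in the list. The actions (\ref{counter}) establish the sharpness of Theorem A among all local actions, but they contain Lagrange multipliers and are not sigma-models with a positive metric.

Some questions remain open. The sigma-models of the fourth $N=8$ algebra, $sl(4|2)$, have exactly the critical order, and we have no analogue of Theorem B for them. We do not know whether the $R$-symmetry hypothesis can be removed at some lower order. Finally, the argument of Section {\bf 3} uses only locality and the structure of one family of induced modules. It would be interesting to apply it to off-shell supersymmetric field theories in higher dimensions, where the relation between scale and conformal invariance has been much studied \cite{nak}.

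\section*{Appendix A: the shortest supermultiplet of $osp(4|2n)$.}

Let $n\geq2$. We start from the module induced from the trivial representation of $\Pa$. The conformal supercharges have the roots $\varepsilon_a\pm\delta_i$, with $a=1,2$, and the Poincar\'e supercharges have the opposite roots. Denote by $S_{ai}$ the supercharge of root $\varepsilon_a+\delta_i$. These supercharges anticommute. The state
\[
z=S_{11}S_{21}S_{12}S_{22}\,v
\]
has level $4$ and is non-zero modulo the image of $K$. We check that all Poincar\'e supercharges annihilate it.

The $sp(2n)$ weight $\sum m_i\delta_i$ of a state of level $k$ satisfies $\sum|m_i|\leq k$. The weight of $z$ is $2\delta_1+2\delta_2$, so only the four supercharges of roots $-\varepsilon_a-\delta_i$ with $i=1,2$ need to be considered. The Weyl group of $\R$ permutes them transitively while preserving the line of $z$. It is thus enough to take the supercharge $Q$ of root $-\varepsilon_2-\delta_2$.

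Write $z=-S_{22}\,z'$, with $z'=S_{11}S_{21}S_{12}v$. The state $Qz'$ has level $2$ and weight $2\varepsilon_1+2\delta_1$. The only monomial of this weight is $S_{11}^2v=0$, so $Qz'=0$. Then $Qz=-\{Q,S_{22}\}z'$ is proportional to
\[
(2\varepsilon_1+\varepsilon_2+2\delta_1+\delta_2,\ \varepsilon_2+\delta_2)=1-1=0 .
\]

The submodule generated by $z$ therefore lies at the levels $k\geq4$. In the quotient $M$ we have $S_av\neq0$, and $\Mb$ is a proper quotient of $\Lambda V$. Every non-zero ideal of $\Lambda V$ contains $\Lambda^NV$, so that $s=4n-h$ is positive.

The $R$-spins in $\Lambda^hV\simeq\Lambda^sV$ are at most $s/2$. By (\ref{cassp}) and (\ref{top}),
\[
-\tfrac14s(s+2)\leq-\tfrac14(h-2)s ,
\]
that is $h-2\leq4n-h+2$. Hence $h\leq2n+2$, and equality holds by Section {\bf 3}.

\section*{Appendix B: the product of two mirror supermultiplets.}

Let $X$ be a propagating boson of chirality $\eta$. The supersymmetry algebra gives $Q_4\Gamma=-Q_1Q_2Q_3H$ and $Q_3Q_4\Gamma=-Q_1Q_2H^2$. We apply these operators to $X$, use $\Gamma X=\eta H^2X$, and cancel the time derivatives. Allowing for permutations of the indices, we obtain, for distinct $a,b,c,d$ and with no sums,
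\[
Q_aQ_bQ_cX=-\eta\,\epsilon_{abcd}\,Q_d\dot X,\qquad Q_aQ_bX=-\eta\,\epsilon_{abcd}\,Q_cQ_dX .
\]

We expand $\Gamma(xy)$ by the Leibniz rule, with $\eta=-1$ for $x$ and $\eta=1$ for $y$. The terms with all four supercharges on one factor give $x\ddot y-\ddot xy$. Those with three supercharges on $x$ give $\sum_a(Q_a\dot x)(Q_ay)$, and those with three on $y$ give $\sum_a(Q_ax)(Q_a\dot y)$. The remaining terms cancel in pairs. For instance,
\[
(Q_1Q_2x)(Q_3Q_4y)+(Q_3Q_4x)(Q_1Q_2y)=(1-1)(Q_3Q_4x)(Q_3Q_4y)=0 .
\]
The sum is the total derivative (\ref{xy}).

\end{document}
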